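# The extrapolated endpoint of a black wall and of a black sphere. How much depends on the model?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Razi Naqvi [arXiv:2405.02448] used a two-term approximation to attribute the small extrapolated endpoint of a fixed-length flight to the zero variance of its steps. He also concluded that Ziff's radius-independent endpoint is incompatible with the Lorentz-Boltzmann and Klein-Kramers equations. Both questions are treated here without that approximation. At a plane wall, the exact endpoint $x_0$ of an isotropic flight is shown to increase with the spread of the free paths. For a given diffusion coefficient and speed, the fixed-length flight is the unique minimizer. For a black sphere of large radius $R$, every flight whose path length $s$ has a finite fifth moment has the endpoint $x_0-\overline{s^3}/48R^2+o(R^{-2})$, which reconciles Ziff's result with neutron transport theory. For the Klein-Kramers equation, with persistence length $\Lambda$, the endpoint is proved to be $-\zeta(\frac12)\Lambda-\Lambda^2/R+O(\Lambda^3/R^2)$. No such flight, whatever its length scale, reproduces the term in $1/R$.

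## 1 Introduction

This article asks how far the boundary condition at an absorbing surface is fixed by the diffusion coefficient $D$ and the mean speed $\bar v$, and how far by the details of the motion.

Razi Naqvi [1] compared three models: the Lorentz-Boltzmann equation (LBE), the Klein-Kramers equation (KKE), whose Milne problem was first solved by Burschka and Titulaer [2], and the fixed-length flight studied by Ziff [3]. He showed that a two-term approximation assigns the same endpoint, $\Delta=2D/\bar v$, to all three. This accounts for most of the differences between the published values. It does not tell us how wrong $\Delta$ can be, or whether a spread of path lengths always raises the exact endpoint. It also leaves Ziff's result for a sphere unexplained.

The closest earlier results are the following.

- For a plane wall, an integral formula gives the endpoint of any symmetric walk [4, 6, 7]. Godrèche and Luck [7] studied its ratio to the root-mean-square step. The ordering and the bounds of Section 3 appear to be new.
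- For a sphere and exponential free paths, Davison [8] expanded the extrapolation length in $1/R$ (see also [9]). Ziff, Majumdar and Comtet [4, 5] solved the problem for bounded steps when only the end of a step can be absorbed. They noted, following [3], that absorbing the grazing steps would add terms of higher order. Section 4 finds the leading such term for a general distribution of path lengths.
- For a sphere and the KKE, Widder and Titulaer [10] obtained curvature corrections by solving a sequence of planar boundary-layer problems. Section 5 gives the first correction in closed form, with a proved error estimate. I know of no earlier result of that kind, and I have not compared my coefficient with their numerical values.

## 2 Preliminary material

### 2.1 Models and terminology

A *flight* consists of independent, isotropically directed straight steps, traversed at constant speed. The length $s>0$ of a step has distribution $P$ and moments $m_j=\overline{s^j}$. I assume throughout that $m_5<\infty$. If $\tau$ is the mean duration of a step, then $D=m_2/6\tau$ and $\bar v=m_1/\tau$, so that

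$$\Delta=\frac{2D}{\bar v}=\frac{m_2}{3m_1}.$$

As in [1], *R-particles* have a fixed step length $l$, and *L-particles* have exponentially distributed steps of mean $\ell$. *B-particles* obey the KKE, with velocity persistence length $\Lambda$.

Far from a black wall at $x=0$, the steady density is proportional to $x+x_0$. Far from a black sphere it is

$$n_{\rm as}(r)=n_\infty\,(1-R_{\rm eff}/r),$$

and the flux is $4\pi DR_{\rm eff}\,n_\infty$. A black sphere absorbs every particle whose *path* meets it. Its *extrapolated endpoint* $\gamma$ and its *linear extrapolation length* $l_{\rm ex}$ are

$$\gamma=R-R_{\rm eff},\qquad l_{\rm ex}=\frac{n_{\rm as}(R)}{n_{\rm as}'(R)}=\frac{R\gamma}{R-\gamma}.\tag{1}$$

By reversibility, the steady density divided by $n_\infty$ equals the probability $h$ of never being absorbed [5]. For a flight this refers to the density of turning points; for B-particles the velocity must be reversed.

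### 2.2 Results that will be used

The projection of a step on a fixed axis has the density and characteristic function

$$\kappa(x)=\frac12\int_{s>|x|}\frac{P(ds)}{s},\qquad \varphi(k)=\overline{\left(\frac{\sin ks}{ks}\right)}.$$

For $x>0$, put $Kf(x)=\int_0^\infty\kappa(x-x')f(x')\,dx'$. Let $\nu$ be the renewal measure of the ladder heights of the projected walk, including the unit atom at $0$. The following facts are classical [11, 12]; see also Sections 1 and 2 of [7].

The mean ladder height is $\mu=(m_2/6)^{1/2}$. The function $U(x)=\mu\,\nu[0,x]$ solves $U=KU$. It satisfies $U(0+)=\mu$ and $U(x)-x\to x_0$, where

$$x_0=-\frac1\pi\int_0^\infty\ln a(k)\,\frac{dk}{k^2},\qquad a(k)=\frac{6[1-\varphi(k)]}{m_2k^2}.\tag{2}$$

For $f\ge0$,

$$\sum_{n\ge0}K^nf(x)=\int_{[0,x]}\nu(dz)\int_{[0,\infty)}\nu(dy)\,f(x-z+y).\tag{3}$$

The known endpoints are

- $x_0=c\,l$, with $c=0.29795219\ldots$, for R-particles [3, 4];
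- $x_0=0.710446\ldots\ell$ for L-particles [9];
- $x_0=-\zeta(\frac12)\Lambda=1.460354\ldots\Lambda$ for B-particles [13], where $\zeta$ is Riemann's function.

The letter $C$ will denote positive constants, which may change from line to line.

## 3 The plane wall: what a spread of path lengths does

### 3.1 An ordering of flights

Pick a particle at a random instant, and let $Y_P$ be the distance it has still to travel before its next turn. This *residual path* has density $P(s>y)/m_1$ and mean $3\Delta/2$. We call $Q$ *more dispersed* than $P$ if $\mathrm E f(Y_P)\le\mathrm E f(Y_Q)$ for every convex $f$. Taking $f$ linear shows that the two flights then have the same $\Delta$.

**Theorem 1.** *If $Q$ is more dispersed than $P$, then $x_0(Q)\ge x_0(P)$, with equality only if $Q=P$.*

*Proof.* Put

$$w(k)=\frac{1-\varphi_P(k)}{m_1(P)}-\frac{1-\varphi_Q(k)}{m_1(Q)}.$$

This function is bounded. It is $O(k^4)$ at the origin, because the two flights share the ratio $m_2/m_1$. Equation (2) and the inequality $-\ln y\ge1-y$ give

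$$x_0(Q)-x_0(P)\ \ge\ \frac1\pi\int_0^\infty\Big(1-\frac{a_Q}{a_P}\Big)\frac{dk}{k^2}
=\frac{m_1(P)}{\pi}\int_0^\infty\frac{w}{1-\varphi_P}\,\frac{dk}{k^2}.\tag{4}$$

For $\frac12\le z<1$ we have $1-z\varphi_P\ge\frac12(1-\varphi_P)\ge C^{-1}\min(k^2,1)$. By dominated convergence, the right side of (4) is therefore the limit, as $z\uparrow1$, of $m_1(P)\sum_{n\ge0} z^nI_n$, where

$$I_n=\frac1\pi\int_0^\infty\varphi_P^{\,n}\,w\,\frac{dk}{k^2}.$$

We show that every $I_n$ is non-negative.

Let $Z_n$ be the sum of $n$ projected steps of the flight $P$. Start from the elementary integral

$$\frac1\pi\int_0^\infty\cos kZ\,(1-\cos ky)\,\frac{dk}{k^2}=\tfrac12\,(y-|Z|)_+\qquad(y>0).$$

Averaging over $y\in[0,s]$ and over $Z=Z_n$ gives

$$\frac1\pi\int_0^\infty\varphi_P^{\,n}\Big(1-\frac{\sin ks}{ks}\Big)\frac{dk}{k^2}=j_n(s),\qquad j_n(s)=\frac{\mathrm E(s-|Z_n|)_+^2}{4s}.$$

Since $j_n(0+)=0$, the mean of $j_n(s)/m_1$ over either distribution is the mean of $j_n'$ over its residual path. Hence

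$$I_n=\mathrm E\,j_n'(Y_P)-\mathrm E\,j_n'(Y_Q),\qquad j_n'(s)=\tfrac14\,\mathrm E\,(1-Z_n^2/s^2)_+.$$

It now suffices that $j_n'$ be concave. For $n=0$ it is constant. For $n\ge1$, note that $\kappa$ is symmetric and unimodal. By the theorems of Wintner and Khinchine [14], the density of $Z_n$ is also symmetric and unimodal, and is a mixture of uniform densities on intervals $[-L,L]$. For one such uniform density,

$$4j_n'(s)=\begin{cases}2s/3L,& s\le L,\\[2pt] 1-L^2/3s^2,& s\ge L.\end{cases}$$

The slope of this function is continuous and non-increasing. Thus $j_n'$ is concave and $I_n\ge0$.

If the endpoints are equal, the inequality in (4) is an equality, so $a_P=a_Q$. Letting $k\to\infty$ shows that the second moments agree. Then $\varphi_P=\varphi_Q$, and $P=Q$. ∎

### 3.2 Bounds on the endpoint

**Corollary.** *For every flight,*

$$\max\Big\{c\,\frac{m_2}{m_1},\ \frac{m_3}{8m_2}\Big\}\ \le\ x_0\ \le\ c\,\frac{m_3}{m_2}.\tag{5}$$

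*In particular $x_0\ge3c\Delta$, with equality only for R-particles. Suppose further that $P(s>y)$ is log-concave in $y$, so that the chance of turning does not decrease along a step. Then*

$$0.8938\ldots\ \le\ x_0/\Delta\ \le\ 1.0656\ldots,\tag{6}$$

*and the two limits are attained by R-particles and L-particles respectively.*

*Proof.* The residual path has the distribution of $\vartheta\hat s$. Here $\vartheta$ is uniform on $[0,1]$, and $\hat s$ is independent of it, with distribution $sP(ds)/m_1$ and mean $l=m_2/m_1$. Jensen's inequality gives $\mathrm Ef(\vartheta\hat s)\ge\mathrm Ef(\vartheta l)$ for convex $f$. Every flight is thus more dispersed than the flight of fixed length $l$. Theorem 1 gives the first lower bound and its case of equality.

Next, $a(k)=\overline{s^2a_1(ks)}/m_2$, where $a_1(k)=6(k-\sin k)/k^3$. By convexity,

$$\frac{\overline{s^2[1-a_1(ks)]}}{m_2}\ \le\ -\ln a(k)\ \le\ \frac{\overline{-s^2\ln a_1(ks)}}{m_2}.$$

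Integrate against $dk/\pi k^2$. The right side gives $c\,m_3/m_2$. The function $a_1$ is the characteristic function of the density $\frac32(1-|x|)_+^2$, whose mean absolute value is $\frac14$. The left side therefore gives $m_3/8m_2$.

For (6), compare the density of $Y_P$ with the exponential density of the same mean. By log-concavity, the former exceeds the latter on a single interval. Given a convex $f$, subtract the linear function that agrees with it at the ends of this interval. This does not change the difference between the two expectations. What remains of $f$ is non-positive inside the interval and non-negative outside it. Hence the exponential distribution with $\ell=3\Delta/2$ is more dispersed than $P$, and Theorem 1 applies. ∎

The two outer expressions $c\,m_2/m_1$ and $c\,m_3/m_2$ coincide exactly when the variance of $s$ vanishes. Table 1 compares them with published values [5, 9].

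**Table 1.** The bounds (5) for four flights.

| Step | $c\,m_2/m_1$ | $x_0$ | $c\,m_3/m_2$ | $x_0/\Delta$ |
|---|---|---|---|---|
| Fixed length 1 | 0.2980 | 0.2980 | 0.2980 | 0.894 |
| Uniform in the unit ball | 0.2384 | 0.2408 | 0.2483 | 0.903 |
| Gaussian, unit variance per axis | 0.5601 | 0.5826 | 0.6340 | 0.930 |
| Exponential length, mean 1 | 0.5959 | 0.7104 | 0.8939 | 1.066 |

The agreement with $\Delta$ found in [1] therefore holds, within the limits (6), for a whole class of flights. It does not hold for all flights. By (5), $x_0/\Delta\ge3m_1m_3/8m_2^2$, and this ratio can be arbitrarily large.

## 4 Flux to a spherical trap: random flights

### 4.1 The curvature term

Write $r=R+x$, and let $t=(r^2-R^2)^{1/2}$ be the length of a tangent from radius $r$ to the sphere.

A step of length $s$ from radius $r$ ends at radius $r'$ with density $r'/2rs$, provided that $|r-r'|<s<r+r'$. For $r'>R$, it misses the sphere exactly when $s<t+t'$. Let $h(r)$ be the escape probability and put $u(x)=rh(r)$. Conditioning on the first step gives

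$$u=Ku-Su,\qquad Su(x)=\int_0^\infty\kappa(t+t')\,u(x')\,dx'.\tag{7}$$

For L-particles this is the familiar integral equation of the black sphere [8]. The operator $S$ removes the steps that are intercepted by the sphere.

**Theorem 2.** *For every flight and every $R>0$,*

$$\gamma(R)=x_0-\frac6{m_2}\int_0^\infty U\,Su\,dx\ <\ x_0.\tag{8}$$

*As $R\to\infty$,*

$$\gamma(R)=x_0-\frac{m_3}{48R^2}+o(R^{-2}).\tag{9}$$

*Proof.* First, $h(r)\to1$ as $r\to\infty$. Indeed, the chance that the $n$th step meets the sphere tends to zero with increasing $r$ for each $n$. It is also $O(n^{-3/2})$ uniformly in $r$, by the usual concentration bound for a three-dimensional walk.

It follows that, for each $\varepsilon>0$, $|u-U|\le\varepsilon U+C_{\varepsilon,R}$. Since $K^nU=U$ and $K^n1\to0$, we have $K^nu\to U$. Iterating (7) and using (3) gives

$$U(x)-u(x)=\int_{[0,x]}F(x-z)\,\nu(dz),\qquad F(z)=\int\nu(dy)\,Su(z+y).\tag{10}$$

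In particular $0\le u\le U$.

Now use $dx=t\,dt/r$, together with $RU(x)/r\le C+x\le C+t$. With constants independent of $R$,

$$Su(0)\le\frac CR,\qquad R^2\!\int_0^\infty U\,SU\,dx=\iint\kappa(t+t')\,\frac{RU(x)}r\,\frac{RU(x')}{r'}\;t\,t'\,dt\,dt'\le C.\tag{11}$$

The last integrand is dominated by $\kappa(t+t')(C+t)(C+t')\,tt'$. This is integrable, because $\int_0^\infty y^j\kappa(y)\,dy=m_j/[2(j+1)]$ and $m_5<\infty$.

The function $Su$ is non-increasing, and hence so is $F$. The measure $\nu$ gives bounded mass to intervals of unit length, and $U\ge\mu$. Therefore

$$F(0)\le C\Big(Su(0)+\int Su\,dx\Big)\le C(R^{-1}+R^{-2}),\qquad \int_0^\infty F\,dz=\frac1\mu\int_0^\infty U\,Su\,dx.$$

The key renewal theorem [12] thus applies to (10), and $U-u\to\mu^{-2}\int U\,Su\,dx$ as $x\to\infty$. Since $u=x+\gamma+o(1)$ by the definition of $\gamma$, this is (8). The inequality in (8) is strict because $h>0$, and $\kappa>0$ near the origin.

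For $R\ge1$, equation (10) also gives $0\le U-u\le F(0)\,\nu[0,x]\le CU/R$. We may therefore replace $u$ by $U$ in (8), at the cost of a factor $1+O(1/R)$ in the integral. For fixed $t$, we have $x\to0$ and $RU(x)/r\to\mu$ as $R\to\infty$. Dominated convergence in (11) then yields

$$\frac{R^2}{\mu^2}\int_0^\infty U\,Su\,dx\ \longrightarrow\ \iint\kappa(t+t')\,tt'\,dt\,dt'=\frac16\int_0^\infty y^3\kappa(y)\,dy=\frac{m_3}{48}.\qquad∎$$

### 4.2 Ziff's result and neutron transport

The apparent conflict has two sources.

The first is the rule of absorption. Ziff absorbs a particle only if a step *ends* inside the sphere. This replaces $\kappa(t+t')$ in (7) by $\kappa(r+r')$, and the proof of (8) goes through, except for strictness. The new kernel vanishes if no step exceeds $2R$, which gives the known result $\gamma=x_0$ [3, 5]. Under the same rule, L-particles would have $\gamma=x_0-O(e^{-2R/\ell})$. Conversely, when R-particles are absorbed along their whole path, their endpoint does depend on $R$.

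The second is the quantity reported. Ziff reports $\gamma$, whereas neutron transport studies report $l_{\rm ex}$. By (1) and (9), every flight has

$$l_{\rm ex}=x_0+\frac{x_0^2}R+\frac{x_0^3-m_3/48}{R^2}+o(R^{-2}).\tag{12}$$

The term in $1/R$ comes from the definition (1) alone, and it would be present even if $\gamma$ were constant.

For L-particles with $\ell=1$ we have $m_3=6$, and (12) reads

$$l_{\rm ex}=0.7104+0.5047/R+0.2336/R^2+\cdots.$$

This is Davison's expansion [8], and it provides an independent check on (9). For R-particles with $l=1$,

$$l_{\rm ex}=0.29795+0.08878/R+0.00562/R^2+\cdots.$$

The two models are special cases of one formula.

## 5 Flux to a spherical trap: B-particles

**Theorem 3.** *For B-particles and $R\gg\Lambda$,*

$$\gamma(R)=-\zeta(\tfrac12)\Lambda-\frac{\Lambda^2}R+O\Big(\frac{\Lambda^3}{R^2}\Big).\tag{13}$$

*Consequently $l_{\rm ex}=1.4604\ldots\Lambda+1.1326\ldots\Lambda^2/R+O(\Lambda^3/R^2)$.*

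The proof constructs a trial function, estimates its error, and then uses reciprocity to gain one more power of $1/R$. The last step is the usual variational device of transport theory. The energy estimates follow the pattern used for the LBE by Bardos, Santos and Sentis [15].

### 5.1 Notation and three identities

Take $\Lambda$ and the thermal velocity $(kT/m)^{1/2}$ as units, so that $D=1$. Let $v$ be the radial component of the velocity $\mathbf v$, and $q$ the square of its tangential part. Write $\langle\cdot\rangle$ for the Maxwellian average and $\|f\|^2=\langle f^2\rangle$. The symbol $\nabla$ denotes the velocity gradient, a prime denotes $d/dr$, and $f^*(r,\mathbf v)=f(r,-\mathbf v)$. Note that $\langle v^2\rangle=1$ and $\langle q\rangle=2$, and that $q$ and $v$ are independent.

On spherically symmetric functions the backward operator is $\mathcal L=\mathcal T+\mathcal C$, where

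$$\mathcal T=v\,\partial_r+\frac qr\,\partial_v-\frac{2vq}r\,\partial_q,\qquad\mathcal C=\nabla^2-\mathbf v\cdot\nabla.$$

The escape probability $h(r,v,q)$ solves $\mathcal Lh=0$, and it is smooth for $r>R$ by hypoellipticity. It is continuous up to the sphere wherever $v\ne0$, and it vanishes there for $v<0$. The steady distribution is $n_\infty h^*$ times the Maxwellian, so the flux gives

$$R_{\rm eff}=r^2\langle vh\rangle\qquad\text{for every } r\ge R.$$

We have $\langle\mathcal Tf\rangle=r^{-2}(r^2\langle vf\rangle)'$ and $\langle f\,\mathcal Cg\rangle=-\langle\nabla f\cdot\nabla g\rangle$. These give

$$\big(\tfrac12r^2\langle vf^2\rangle\big)'=r^2\|\nabla f\|^2+r^2\langle f\,\mathcal Lf\rangle,\tag{14}$$

$$\langle v^2f\rangle'=\langle vf\rangle-r^{-1}\langle(2v^2-q)f\rangle+\langle v\,\mathcal Lf\rangle,\tag{15}$$

$$\big(r^2\langle vfh^*\rangle\big)'=r^2\langle h^*\mathcal Lf\rangle.\tag{16}$$

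The functions $f$ used below grow at most exponentially with the speed, so a velocity cutoff justifies the integrations by parts. We shall also use the Gaussian Poincaré inequality, $\|f-\langle f\rangle\|\le\|\nabla f\|$.

Two auxiliary facts are proved in the appendices.

**(A)** *There is a function $b(x,v)$ on $x>0$ such that*

$$v\,b_x+b_{vv}-v\,b_v=0,\qquad b(0,v)=-v-x_0\ \ (v<0),\qquad|b|\le Ce^{2|v|},$$

*where $x_0=-\zeta(\frac12)$. The norm $\beta(x)=\|(1+|v|)^8(|b|+|b_v|)\|$ satisfies $\int_0^\infty(1+x)^8\beta^2dx<\infty$.*

**(B)** *For fixed $R$, the capture probability $p=1-h$ satisfies $\|p\|\to0$ as $r\to\infty$. Moreover $\langle vp^2\rangle\le0$ for all $r$, and $\int_R^\infty r^2\|\nabla p\|^2dr<\infty$.*

From here on $R\ge2$, and constants are independent of $R$.

### 5.2 The trial function

In our units $\mathbf r+\mathbf v$ performs ordinary Brownian motion, so $1/|\mathbf r+\mathbf v|$ solves the backward equation away from its singularity. The first terms of its expansion are

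$$T_0=\frac1r,\qquad T_1=-\frac v{r^2},\qquad T_2=\frac{2v^2-q}{2r^3},\qquad T_3=-\frac{2v^3-3vq}{2r^4}.$$

They satisfy $\mathcal CT_n=-nT_n$, so they are mutually orthogonal. They also satisfy $\mathcal TT_n=(n+1)T_{n+1}$. Hence $\chi=T_0+T_1+T_2$ obeys $\mathcal L\chi=3T_3$.

With $b=b(r-R,v)$, define

$$g=1-(A-b)\chi,\qquad A=R-x_0+\frac1R.\tag{17}$$

Our aim is to prove that $R_{\rm eff}=A+O(R^{-2})$.

Since $\mathcal Lb=qb_v/r$, the residual $\rho=\mathcal Lg$ is

$$\rho=-3(A-b)T_3+\Big(\frac{q\chi}r+2\chi_v\Big)b_v=\rho_1+\rho_2+\rho_3,$$

where

$$\rho_1=-3AT_3,\qquad\rho_2=\frac{(q-2)\,b_v}{r^2},\qquad\rho_3=3bT_3+\Big[\frac{(4-q)v}{r^3}+\frac{q(2v^2-q)}{2r^4}\Big]b_v.$$

Therefore

$$\|\rho_1\|\le CR/r^4,\qquad\|\rho_2\|\le C\beta/r^2,\qquad\|\rho_3\|\le C\beta/r^3.\tag{18}$$

On the sphere, for $v<0$, we have $A-b=R+v+1/R$. Multiplying out gives

$$g=\frac{q-2}{2R^2}+O(R^{-3})\qquad(r=R,\ v<0),\tag{19}$$

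where the remainder carries a polynomial factor in the velocity. The term $1/R$ in $A$ has been chosen so that the leading term of (19), like $\rho_2$, has zero average over $q$.

### 5.3 The error of the trial function

Put $e=h-g$, so that $\mathcal Le=-\rho$, and define

$$\mathcal E^2=\int_R^\infty r^2\|\nabla e\|^2dr+R^2\langle|v|e^2\rangle_{r=R}.$$

This is finite by (A) and (B). We show that $\mathcal E\le C/R$.

Integrate (15), with $f=e$, outward from $R$. The initial value is at most $C\mathcal E/R$ in magnitude. Both $v$ and $2v^2-q$ have zero mean, so the first two terms on the right are bounded by $C\|\nabla e\|$. Their integral is at most $C\sqrt x\,\mathcal E/R$. In the last term $\langle v\rho_1\rangle=0$, and $\rho_2+\rho_3$ contributes $O(R^{-2})$. Since $\|e\|\le|\langle v^2e\rangle|+C\|\nabla e\|$, we obtain

$$\|e\|\le C\big[\|\nabla e\|+(1+\sqrt x)\,\mathcal E/R+R^{-2}\big].\tag{20}$$

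Because $\langle\rho_1\rangle=0$, we have $|\langle e\rho_1\rangle|\le\|\nabla e\|\,\|\rho_1\|$. The same holds with $e^*$ in place of $e$. Equations (18) and (20) then give

$$\int_R^\infty r^2\big(|\langle e\rho\rangle|+|\langle e^*\rho\rangle|\big)dr\le C\mathcal ER^{-3/2}+C\int_0^\infty\|e\|\,\beta\,dx\le C\Big(\frac{\mathcal E}R+\frac1{R^2}\Big).\tag{21}$$

Now integrate (14) with $f=e$. By (A), the upper limit can be sent to infinity along a sequence on which $r\beta\to0$. For fixed $R$ we have $e=(A-b)\chi-p$, and

$$r^2\langle v\chi^2\rangle\to0,\qquad r^2\langle vp\chi\rangle=-R_{\rm eff}/r+O(\|p\|)\to0.$$

Thus $r^2\langle ve^2\rangle=r^2\langle vp^2\rangle+o(1)$, and by (B) the contribution from infinity is non-positive. On the sphere, $e=-g=O(R^{-2})$ for $v<0$. Consequently

$$\tfrac12\mathcal E^2\le R^2\langle|v|g^2;\,v<0\rangle_{r=R}+\int_R^\infty r^2|\langle e\rho\rangle|\,dr\le C\Big(\frac1{R^2}+\frac{\mathcal E}R\Big).$$

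This proves that $\mathcal E\le C/R$.

### 5.4 The flux

Apply (16) with $f=g$. We know that $r^2\langle vh^*\rangle=-R_{\rm eff}$. By (B),

$$r^2\langle v\chi h^*\rangle=r\langle vh^*\rangle-\langle v^2h^*\rangle+O(1/r)\to-1.$$

So $r^2\langle vgh^*\rangle\to A-R_{\rm eff}$ along the same sequence as before. On the sphere, $h^*$ vanishes for $v>0$. Hence

$$A-R_{\rm eff}=R^2\langle vgh^*;\,v<0\rangle_{r=R}+\int_R^\infty r^2\langle h^*\rho\rangle\,dr.\tag{22}$$

Substitute $h^*=g^*+e^*$. By (19), (21) and $\mathcal E\le C/R$, the terms containing $e^*$ are $O(R^{-2})$.

For the terms containing $g^*$, write $g=g_0+g_1$, where

$$g_0=\frac{x+x_0-1/R+b}r+\frac{Av}{r^2},\qquad g_1=-AT_2+b\,(T_1+T_2).$$

The function $g_0$ does not depend on $q$. Also $\|g_0\|\le C(1+x)/R$ and $\|g_1\|\le C/R^2$. These bounds hold at $x=0$ as well, and they persist under polynomial weights in the velocity. There are four contributions.

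1. In the surface term, the product of $g_0^*$ with the leading term of (19) averages to zero over $q$. What remains is $O(R^{-2})$.
2. Similarly $\langle g_0^*\rho_2\rangle=0$, and $\int r^2\|g_1\|\,\|\rho_2\|\,dr=O(R^{-2})$.
3. By (18), $\int r^2\|g\|\,\|\rho_3\|\,dr\le CR^{-2}\int(1+x)\beta\,dx=O(R^{-2})$.
4. Since $T_3$ is orthogonal to $1$ and to $\chi^*$, we have $\langle g^*\rho_1\rangle=\langle b^*\chi^*\rho_1\rangle$. Its contribution is at most $C\int R\beta\,r^{-3}dr=O(R^{-2})$.

Thus $R_{\rm eff}=R-x_0+1/R+O(R^{-2})$. Restoring the units gives (13), and (1) gives the expansion of $l_{\rm ex}$. ∎

## 6 Concluding remarks

The explanation offered in [1] for Ziff's small endpoint survives in an exact form. Among flights with the same $D$ and $\bar v$, zero variance gives the smallest possible endpoint, and greater dispersion always increases it.

The independence of radius, on the other hand, does not set R-particles apart from L-particles. With a common definition of the endpoint and a common rule of absorption, both obey (9). It is the B-particle that differs. For a large sphere,

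$$\frac{\Phi}{4\pi Dn_\infty}=R-x_0+\begin{cases}\overline{s^3}/48R^2+o(R^{-2})&\text{for flights},\\[3pt]\Lambda^2/R+O(R^{-2})&\text{for B-particles},\end{cases}$$

where $\Phi$ is the steady flux. A suitable choice of length scale can make a flight agree with the KKE at a plane wall. No such choice, and no distribution of path lengths with a finite fifth moment, can supply the term $\Lambda^2/R$.

These expansions concern large spheres. The identity (8) holds for every radius, but I have not obtained an explicit formula for the flux when $R$ is comparable to the free path or to $\Lambda$.

## Appendix A. The planar boundary layer for B-particles

Let $J(x,v)$ be the mean speed of first impact on the wall, for one-dimensional motion started at $x>0$ with velocity $v$. Impact is certain, because position plus velocity is a Brownian motion, while the velocity is $O(\sqrt{\ln t})$ at large times $t$.

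The function

$$W=4-(v+2)e^{-x-v}$$

is a positive solution of $vW_x+W_{vv}-vW_v=0$ on $x\ge0$. It is at most $Ce^{2|v|}$, and $W(0,v)\ge C^{-1}e^{|v|}$ for $v\le0$. Optional stopping shows that the exponential of the impact speed has mean at most $Ce^{2|v|}$. Hence $J\le Ce^{2|v|}$, and $J$ solves the same equation as $W$. Uniform integrability gives $J(0+,v)=-v$ for $v<0$.

Taking moments of the equation gives $\langle vJ\rangle'=0$ and $\langle v^2J\rangle'=\langle vJ\rangle$. Since $\langle v^2J\rangle$ is bounded, it must be a constant, say $z$. Put $b=J-z$.

Then $\langle b\rangle=-\langle(v^2-1)b\rangle=-\langle vb_v\rangle$, and the Poincaré inequality gives $\|b\|^2\le2\|b_v\|^2$. The bounded function $\Psi=\frac12\langle vb^2\rangle=\langle bb_v\rangle$ satisfies

$$\Psi'=\|b_v\|^2\ge|\Psi|/\sqrt2.$$

It follows that $\Psi\le0$ and $|\Psi|\le Ce^{-x/\sqrt2}$. So the integrals of $\|b_v\|^2$ and $\|b\|^2$ over $(x,\infty)$ decay exponentially.

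For any polynomial $\omega(v)$, the pointwise bound on $b$ gives $|\langle\omega b^2\rangle|\le C\|b\|$. This controls the weighted norms of $b$. For $b_v$, use the identity

$$\tfrac12\langle v\omega b^2\rangle'=\langle\omega b_v^2\rangle-\tfrac12\langle b^2\,\mathcal C\omega\rangle$$

with $\omega=(1+v^2)^8$. Multiplying by $(1+x)^8$ and integrating by parts in $x$ gives the bound on $\beta$ stated in (A).

Finally, $x+v+z+b$ solves the planar equation and vanishes at $x=0$ for $v<0$. After reversal of the velocity it is the solution of the Milne problem, with asymptotic density $x+z$. Thus $z=x_0$, which equals $-\zeta(\frac12)$ [13].

## Appendix B. Behaviour far from the sphere

Constants in this appendix may depend on $R$. Release a particle at $r\ge2R$ with a Maxwellian velocity. Its capture probability $\langle p\rangle$ is at most the expected number of inward crossings of the sphere by the unabsorbed path.

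At time $t$, each component of the displacement is Gaussian, with variance $\sigma^2=2(t-1+e^{-t})$. Given that the particle is on the sphere, its mean speed is at most $C(1+r/\sigma)$. Also $dt\le C(1+\sigma)\,d\sigma$. Integrating the inward current over the surface and over time gives

$$\|p\|^2\le\langle p\rangle\le C\int_0^\infty\sigma^{-3}\Big(1+\frac r\sigma\Big)e^{-r^2/8\sigma^2}(1+\sigma)\,d\sigma\le\frac Cr.$$

Now put $\Theta=\frac12r^2\langle vp^2\rangle=r^2\langle p\,p_v\rangle$. By (14), $\Theta'=r^2\|\nabla p\|^2$. Therefore

$$\Theta^2\le r^2\|p\|^2\,\Theta'\le Cr\,\Theta'.$$

If $\Theta$ were positive somewhere, it would remain positive for all larger $r$, and $(1/\Theta)'\le-1/Cr$ would force $1/\Theta$ to become negative. Hence $\Theta\le0$ everywhere, and $\int_R^\infty r^2\|\nabla p\|^2dr\le-\Theta(R)<\infty$. This proves (B).
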